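\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\MC}{\mathrm{MC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title[Non-vanishing twists of prescribed order]
{Non-vanishing twists of prescribed order for elliptic curves over $\bbq$ of arbitrary rank}
\author{Claude}
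\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\bbq$ be an elliptic curve of any rank. We prove that $L(E,\chi,1)\neq 0$ for infinitely many Dirichlet characters $\chi$ of exact order $d$, whenever $d$ is divisible by a prime $p\geq 11$ of good ordinary reduction. More generally, it is enough that $d$ have an odd prime factor $p$ such that $E[p]$ is not unipotent over $\bbq(\mu_p)$ and Kato's main conjecture holds at the trivial character.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/\bbq$ be an elliptic curve of conductor $N$. Its arithmetic over an abelian number field $F$ is reflected in the twisted $L$-functions $L(E,\chi,s)$, where $\chi$ runs over the Dirichlet characters belonging to $F$. By a theorem of Kato \cite{Ka04}, the $\chi$-part of $E(F)$ is finite when $L(E,\chi,1)\neq0$. To study cyclic fields of a given degree, one therefore needs non-vanishing results in which the order of $\chi$ is fixed.

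For characters of order at least $3$ the functional equation forces no zero at $s=1$, and David, Fearnley and Kisilevsky \cite{DFK07} predicted that vanishing is rare. The weakest form of this expectation is the following.

\begin{conjecture}\label{conj}
Let $E/\bbq$ be an elliptic curve and let $d\geq2$. Then $L(E,\chi,1)\neq0$ for infinitely many primitive Dirichlet characters $\chi$ of exact order $d$.
\end{conjecture}

The case $d=2$ is classical; see for instance \cite{BFH90}. In 2012, Fearnley, Kisilevsky and Kuwata \cite{FKK12} treated all sufficiently large primes $d$ when $L(E,1)\neq0$. In 2023, Kriz and Nordentoft \cite{KN23} introduced horizontal $p$-adic L-functions. They proved Conjecture~\ref{conj} for $d\equiv2\pmod 4$, and also when $L(E,1)\neq0$ and $E[p]$ is irreducible for some $p\mid d$. In 2026, Fischer and Nordentoft \cite{FN26} obtained simultaneous versions for newforms with non-zero central value. These arguments spread a non-vanishing statement that is already known. For odd $d$ and $L(E,1)=0$, the starting point in \cite{KN23} is the non-vanishing of Kurihara's derivatives of modular symbols, which brings in large image and indivisibility hypotheses. Mazur and Rubin \cite{MR18} and Smith \cite{Sm22} control Selmer groups in families of cyclic twists, but this does not by itself give non-vanishing of $L$-values.

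Our result has no restriction on the rank. Write $a_\ell=1+\ell-\lvert E(\bbf_\ell)\rvert$ for primes $\ell\nmid N$.

\begin{theorem}\label{main}
Let $E/\bbq$ be an elliptic curve and let $p$ be an odd prime. Suppose that:
\begin{enumerate}[\normalfont (A)]
\item $a_\ell\not\equiv2\pmod p$ for some prime $\ell\equiv1\pmod p$ with $\ell\nmid N$;
\item Kato's main conjecture for $E$ and $p$ holds at the trivial character, in the sense of \eqref{MC} below with $\chi=1$.
\end{enumerate}
Then Conjecture~\ref{conj} holds for $E$ and every multiple $d$ of $p$.
\end{theorem}

Known cases of (B) give the following unconditional statement.

\begin{corollary}\label{cor}
Let $p$ be an odd prime with $p^2\nmid N$, and suppose that no curve $\bbq$-isogenous to $E$ has a rational point of order $p$. (The latter is automatic for $p\geq11$ by \cite{Ma77}.) Then Conjecture~\ref{conj} holds for $E$ and every multiple $d$ of $p$ in each of the following cases:
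\begin{enumerate}[\normalfont (i)]
\item $p\geq5$ and $E$ has good ordinary reduction at $p$;
\item $E$ is semistable and $p\nmid N$;
\item $p\mid N$, and $E[p]$ is irreducible and ramified at some prime $q\neq p$ with $q\,\|\,N$;
\item $E$ has analytic rank $1$.
\end{enumerate}
\end{corollary}

\begin{rmk}
\
\begin{enumerate}[\normalfont (a)]
\item Nothing is assumed about Tamagawa numbers, the Tate--Shafarevich group, anomalous reduction or $\mu$-invariants. The module $E[p]$ may be reducible, and $p=3$ is allowed.
\item Non-vanishing is preserved under Galois conjugation of $\chi$. So the case $d=p$ gives infinitely many cyclic fields of degree $p$ over which neither the analytic rank nor the Mordell--Weil rank of $E$ grows.
\item We do not prove Conjecture~\ref{conj} in full. Powers of $2$ are not treated, and our method needs {\normalfont(A)}. Hypothesis {\normalfont(B)} is expected to hold always, but we do not know it in general, for example at additive primes; see \cite{FW21} for further cases.
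\end{enumerate}
\end{rmk}

The proof lowers the Selmer rank one step at a time while preserving (B). The norm relations for Kato's classes make (B) stable under twists that are close enough to the trivial twist in a suitable $p$-adic sense. Such twists are too close for a first-order computation to detect any change in the Selmer group. We therefore arrange characters of order $p$ in a cube of large dimension $n$. The differences of order $K$ give $\binom nK$ quantities that can be prescribed by Chebotarev's theorem, whereas only $O(n^{K-1})$ differences have smaller order. A zero-sum argument removes all of the latter and keeps one of the former.

Several ingredients come from earlier work. Primes as in (A) are the silent primes of \cite{MR18} and the orderly primes of \cite{KN23}, and Subsection~\ref{general} is a version of the propagation principle of \cite{KN23}. Comparing Cassels--Tate pairings over a cube of twists is an idea of Smith \cite{Sm22}. Commutators are used to prescribe first-order Bockstein maps in \cite{Op26} and in work of Fan and Wan; see the account in \cite{Xu26}.

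Section~\ref{prelim} collects the tools. In Section~\ref{primes} we construct the cube and the primes attached to it. Section~\ref{proof} proves Theorem~\ref{main} and Corollary~\ref{cor}.

\section{Preliminary lemmas}\label{prelim}

We begin with a form of Chevalley's theorem that goes back to Schanuel \cite{Sc74} and Brink \cite{Br11}. For $F=\sum F_\gamma\gamma$ and a character $\xi$, put $F(\xi)=\sum\xi(\gamma)F_\gamma$.

\begin{lemma}\label{zerosum}
Let $\cO'$ be the ring of integers of a finite extension of $\bbq_q$, with uniformizer $\varpi$, and let $Q$ be an $\cO'$-module of order $q^D$ killed by $\varpi^m$. Let $\xi_1,\dots,\xi_n$ be $\cO'$-valued characters of $q$-power order of a finite abelian group $\Delta$, and let $F\in Q[\Delta]$. If $n>Dmq^m$, then $F(\prod_{i\in I}\xi_i)=F(1)$ for some non-empty $I\subseteq\{1,\dots,n\}$.
\end{lemma}
\begin{proof}
Let $x\in\{0,1\}^n$ be the indicator of $I$. We have $\prod_{i\in I}\xi_i=\prod_i(1+x_i(\xi_i-1))$ and $\xi_i\equiv1\pmod\varpi$. So $F(\prod_{i\in I}\xi_i)-F(1)$ is a polynomial in $x$ of degree less than $m$ without constant term. Embed the group $Q$ in $(\bbz/q^m\bbz)^D$, and lift the coordinates of this polynomial to $f_1,\dots,f_D\in\bbz[x]$ of the same shape. By Lucas' theorem, the integer
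\[P(x)=\prod_{j=1}^D\binom{f_j(x)-1}{q^m-1}\]
is prime to $q$ exactly when $q^m$ divides every $f_j(x)$. As $\deg P<n$, the alternating sum of $P$ over $\{0,1\}^n$ is zero. Since $P(0)=\pm1$, some $x\neq0$ also has $q\nmid P(x)$.
\end{proof}

From now on $E$, $p$ and $d$ are fixed and (A) is assumed. Put
\[\cO=\bbz_p[\zeta_p],\quad \pi=\zeta_p-1,\quad \Phi=\cO[1/p],\quad V=T_pE\otimes\Phi.\]
Let $g\in G_\bbq$ be the prime-to-$p$ part of a Frobenius element at a prime given by (A). Then $g$ fixes $\mu_p$ and does not have the eigenvalue $1$ on $E[p]$. It acts trivially on every pro-$p$ Galois extension of $\bbq(\mu_p)$.

Fix a finite set $S$ of primes containing those that divide $Nd$ or the two auxiliary integers in Kato's construction. Call a prime $\ell\notin S$ \emph{auxiliary} if $\ell\equiv1\pmod p$, $a_\ell\not\equiv2\pmod p$, and every $v\in S$ is a $p$-th power modulo $\ell$. Chebotarev's theorem, applied to $g$, gives infinitely many such primes. For each of them fix a character $\chi_\ell$ of order $p$ and conductor $\ell$, and let $\cX$ be the group that the $\chi_\ell$ generate. Every $\chi\in\cX$ is trivial on $G_{\bbq_v}$ for $v\in S$. Let
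\[r(\chi)=\dim_\Phi H^1_f(\bbq,V(\chi))\]
be the dimension of the Bloch--Kato Selmer group. Conjugation of $\Phi$ over $\bbq_p$ shows that $r(\chi)=r(\chi^{-1})$.

For a finite set $\Sigma$ of auxiliary primes, let $G_\Sigma$ be the Galois group of the maximal extension of $\bbq$ unramified outside $S\cup\Sigma\cup\{\infty\}$. Let $\Delta_\Sigma\cong(\bbz/p\bbz)^\Sigma$ be its quotient cut out by the $\chi_\ell$ with $\ell\in\Sigma$.

Suppose that the composition factors of a finite Galois module $W$ occur in $E[p]$, and let $\ell$ be auxiliary. Frobenius at $\ell$ has no eigenvalue $1$ on these factors or on their Tate twists. Hence $H^i(\bbq_\ell,W)=0$ for all $i$, and $H^i(G_\Sigma,W)$ does not change when $\Sigma$ is enlarged. The same holds for inverse limits of such modules. We use these facts without comment.

Let $\Lambda=\cO[[X]]$ be the Iwasawa algebra of the cyclotomic $\bbz_p$-extension, with its tautological Galois action and augmentation ideal $(X)$. For $\chi\in\cX$ ramified exactly at $\Sigma$, put $\mathbf H^i(\chi)=H^i(G_\Sigma,T_pE\otimes\Lambda(\chi))$.

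\begin{lemma}[Kato]\label{kato}
There are classes $z_\Sigma\in H^1(G_\Sigma,T_pE\otimes\Lambda[\Delta_\Sigma])$ with the following properties. Here $z_\chi\in\mathbf H^1(\chi)$ is the image of $z_\Sigma$, for $\chi$ ramified exactly at $\Sigma$.
\begin{enumerate}[\normalfont (a)]
\item For $\ell\notin\Sigma$, the class $z_{\Sigma\cup\{\ell\}}$ projects to a unit multiple of $z_\Sigma$.
\item The modules $\mathbf H^2(\chi)$ and $\mathbf H^1(\chi)/\Lambda z_\chi$ are torsion. There is $h\in\Lambda$, independent of $\chi$, with $h(0)\neq0$ and
\[\operatorname{char}\mathbf H^2(\chi)\ \big|\ h\cdot\operatorname{char}\big(\mathbf H^1(\chi)/\Lambda z_\chi\big)\quad\text{in }\Lambda[1/p].\]
\item The image of $z_\chi$ in $H^1(\bbq_p,V(\chi))$ lies in $H^1_f$ if and only if $L(E,\chi,1)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the Euler system of \cite[Example~13.3]{Ka04}, for a modular symbol whose relevant sign component is non-zero. The multiplier in (a) is the Euler factor at $\ell$, which reduces to $2-a_\ell$ in the residue field. Part (c) is \cite[Theorems~6.6 and~9.7]{Ka04}.

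Part (b) is \cite[Theorems~12.4 and~12.5(3)]{Ka04} for the twisted newform. Indeed, comparing dual exponentials shows that $z_\chi$ is the zeta element of that form times an element of $\Lambda[1/p]$ that is non-zero at $X=0$. For $h$ we take a characteristic series of $\bigoplus_{v\in S}H^2(\bbq_v,T_pE\otimes\Lambda)$, which accounts for all the local terms. We have $h(0)\neq0$ because $H^2(\bbq_v,V)=0$.
\end{proof}

We say that $\MC(\chi)$ holds if
\begin{equation}\label{MC}
\operatorname{length}\,\mathbf H^2(\chi)_{(X)}=\operatorname{length}\,\big(\mathbf H^1(\chi)/\Lambda z_\chi\big)_{(X)}.
\end{equation}
Hypothesis (B) is $\MC(1)$. It is \cite[Conjecture~12.10]{Ka04} at the single prime $(X)$, and it does not depend on $S$.

\begin{lemma}\label{known}
For an odd prime $p$, hypothesis {\normalfont(B)} holds in the following cases:
\begin{enumerate}[\normalfont (a)]
\item $p\geq5$ is good ordinary and $E[p]$ is irreducible \cite{BCS25}; see also \cite[Theorem~C]{Xu26};
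\item $p$ is good ordinary and $E[p]$ is reducible \cite{GV00,CGS25,KY24}; see \cite[Theorem~3.2.1]{LY26};
\item $p$ is good ordinary or multiplicative, and $E[p]$ is irreducible and ramified at a prime $q\neq p$ with $q\,\|\,N$ \cite{SU14}, \cite[Theorem~A]{Sk16};
\item $E$ is semistable and $p$ is good supersingular \cite{CLW26};
\item $p^2\nmid N$ and $E$ has analytic rank $1$ \cite[Theorem~A]{BDV22}.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a)--(d) the references prove the cyclotomic main conjecture, at least after inverting $p$. For its equivalence with Kato's formulation in (a)--(c), see \cite[\S17.13]{Ka04}, and \cite{Ko06} at split multiplicative primes. In (e) the reference shows that $z_1$ is non-zero in $H^1(\bbq,V)$. So the right side of \eqref{MC} is zero, and then so is the left side by Lemma~\ref{kato}(b).
\end{proof}

Next we describe families of twists by matrices of bounded size. Fix $\chi_0\in\cX$ and a Galois-stable $\cO$-lattice $\cT\subset V(\chi_0)$ containing $T_pE\otimes\cO(\chi_0)$. Put $\cT^*=\mathrm{Hom}_\cO(\cT,\cO(1))$, a lattice in $V(\chi_0^{-1})$.

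Let $v\in S$, and let $H^1_f(\bbq_v,\cT)$ be the preimage of $H^1_f(\bbq_v,V)$. For a finite $\cO$-module $A$ with trivial action, let $H^1_f(\bbq_v,\cT\otimes A)$ be the image of $H^1_f(\bbq_v,\cT)\otimes A$. Since $\cO$ is a discrete valuation ring, $R\Gamma(\bbq_v,\cT)$ is the sum of its shifted cohomology groups. We can therefore fix maps, functorial in $A$,
\begin{equation}\label{local}
\frac{H^1(\bbq_v,\cT\otimes A)}{H^1_f(\bbq_v,\cT\otimes A)}\cong
\Big(\frac{H^1(\bbq_v,\cT)}{H^1_f(\bbq_v,\cT)}\otimes A\Big)\oplus\mathrm{Tor}_1^\cO(H^2(\bbq_v,\cT),A)\hookrightarrow A^{n_v}.
\end{equation}
The injection exists because $H^1(\bbq_v,\cT)/H^1_f(\bbq_v,\cT)$ is free. The same applies to $\cT^*$.

A \emph{family} is a triple $(R,\Sigma,\kappa)$. Here $\Sigma$ is a finite set of auxiliary primes containing those at which $\chi_0$ ramifies, $R$ is a non-zero finite free $\cO$-algebra, and $\kappa:\Delta_\Sigma\to R^\times$ is a character whose values generate $R$. For a finite $R$-module $A$, let
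\[\Sel(A)\subseteq H^1(G_\Sigma,\cT\otimes A(\kappa)),\qquad \Sel^*(A)\subseteq H^1(G_\Sigma,\cT^*\otimes A(\kappa^{-1}))\]
consist of the classes that lie in $H^1_f$ at all $v\in S$.

The complex $R\Gamma(G_\Sigma,\cT\otimes R(\kappa)\otimes\Lambda)$ is perfect over the local ring $R[[X]]$ and commutes with base change \cite{Ne06}. Its residual $H^0$ vanishes by (A). By the global Euler characteristic formula, a minimal representative has the form
\[B:R[[X]]^{s+1}\longrightarrow R[[X]]^s\]
in degrees $1$ and $2$, with $s$ independent of the family. Let $z\in\ker B$ be a unit multiple of the image of $z_\Sigma$ under $\chi_0\kappa$.

For finite $A$, the group $H^1(G_\Sigma,\cT\otimes A(\kappa))$ is the kernel of $B|_{X=0}$ on $A^{s+1}$. By Yoneda's lemma, each coordinate of the maps \eqref{local} is given on this kernel by a row vector over $R$, unique modulo the rows of $B|_{X=0}$. Appending these rows to $B|_{X=0}$ gives a matrix $M$ over $R$ with
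\[\Sel(A)=\{x\in A^{s+1}:Mx=0\},\]
functorially in $A$. In the same way we obtain a matrix $M^*$ for $\Sel^*$. We call $(B,z,M,M^*)$, together with these identifications, a \emph{model} over $R$. The sizes of the matrices do not depend on the family.

\begin{lemma}\label{lift}
Let $(R',\Sigma',\kappa')$ and $(R,\Sigma,\kappa)$ be families with $\Sigma\subseteq\Sigma'$, and let $R'\to R$ be an $\cO$-algebra map carrying $\kappa'$ to $\kappa$. Then every model over $R'$ specializes to a model over $R$, and every model over $R$ arises in this way.
\end{lemma}
\begin{proof}
The first assertion follows from base change and Lemma~\ref{kato}(a). A homotopy equivalence of minimal complexes is an isomorphism. Hence two models over $R$ differ only by changes of basis, multiplication of $z$ by a unit, and the stated ambiguity in the appended rows. All of these lift along the surjection of local rings $R'[[X]]\to R[[X]]$.
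\end{proof}

Fix a model $(B_0,z_0,M_0,M_0^*)$ for $R=\cO$, $\kappa=1$ and the smallest $\Sigma$.

\begin{lemma}\label{open}
Let $(B,z,M,M^*)$ be a model for a family $(\cO,\Sigma,\kappa)$, and put $\chi=\chi_0\kappa$.
\begin{enumerate}[\normalfont (a)]
\item The kernel of $M$ over $\cO$ is $H^1_f(\bbq,\cT(\kappa))$, and it has rank $r(\chi)$. The analogous statement holds for $M^*$.
\item If $\MC(\chi)$ holds and $r(\chi)=0$, then $L(E,\chi,1)\neq0$.
\item Suppose that $\MC(\chi_0)$ holds. There is $K_0$, independent of the family, such that $\MC(\chi)$ holds whenever $(B,z)\equiv(B_0,z_0)$ modulo $(\pi^{K_0},X^{K_0})$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take the limit over $A=\cO/\pi^j$.

Let $\beta$ be the vector of signed maximal minors of $B$. By Lemma~\ref{kato}(b), $\beta\neq0$ and $z=u\beta$ for some non-zero $u\in\operatorname{Frac}\Lambda$. At a height one prime other than $(\pi)$ the choice of lattice plays no role. There the order of $u$ is the length of $\mathbf H^1(\chi)/\Lambda z_\chi$ minus the length of $\mathbf H^2(\chi)$. Thus $hu\in\Lambda[1/p]$, and $\MC(\chi)$ says that $u(0)\neq0$.

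For (b), the space $H^1(G_\Sigma,V(\chi))$ injects into the line $H^1(\bbq_p,V)/H^1_f$. So $B|_{X=0}$ has rank $s$, and $z(0)=u(0)\beta(0)\neq0$. Hence $z(0)$ is not in $H^1_f$ at $p$, and Lemma~\ref{kato}(c) applies.

For (c), choose $j$ with $\beta_{0,j}\neq0$. By $\MC(\chi_0)$, the series $hz_{0,j}$ and $\beta_{0,j}$ vanish at $X=0$ to the same order $\nu$. Choose $0<\rho<1$ so that, in both series, the term of degree $\nu$ is strictly the largest at $|X|=\rho$. This property survives any change in $(\pi^{K_0},X^{K_0})$ if $K_0$ is large. Then $hz_j$ and $\beta_j$ each have exactly $\nu$ zeros in the disc $|X|\leq\rho$. Their quotient $hu$ has no pole in this disc, so it has no zero there.
\end{proof}

Finally we recall the Cassels--Tate pairing, in the form of \cite{MS21}. Put $A^\vee=\mathrm{Hom}_\cO(A,\Phi/\cO)$. Let $\cE:0\to A_1\to A\to A_2\to0$ be an exact sequence of finite $R$-modules, and let $x$ and $y$ be cocycles representing classes in $\Sel(A_2)$ and $\Sel^*(A_1^\vee)$. Lift $x$ to a cochain $\tilde x$ with values in $\cT\otimes A(\kappa)$. Since $G_\Sigma$ has $p$-cohomological dimension $2$, we have $d\tilde x\cup y=d\epsilon$ for a cochain $\epsilon$ with values in $(\Phi/\cO)(1)$. For each $v\in S\cup\Sigma$, lift $x|_{G_{\bbq_v}}$ to a cocycle $x_v$, with class in $H^1_f$ if $v\in S$. Put
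\begin{equation}\label{CT}
\langle x,y\rangle_\cE=\sum_{v\in S\cup\Sigma}\inv_v\big((\tilde x-x_v)\cup y-\epsilon\big)\in\Phi/\cO.
\end{equation}

\begin{lemma}\label{pairing}
The pairing \eqref{CT} is well defined and $\cO$-bilinear, and it vanishes if $x$ lifts to $\Sel(A)$. For a morphism $f:\cE\to\cE'$ of exact sequences, $\langle fx,y\rangle_{\cE'}=\langle x,f^\vee y\rangle_\cE$.
\end{lemma}
\begin{proof}
Independence of $\epsilon$ is global reciprocity. For $v\in S$, two choices of $x_v$ differ by a cocycle whose class lies in $H^1_f(\bbq_v,\cT\otimes A_1)$, by \eqref{local}. This class is orthogonal to $y$. For $v\in\Sigma$ the local $H^1$ is zero. The remaining assertions follow directly from the formula, as in \cite{MS21}.
\end{proof}

\section{Construction of auxiliary primes for Theorem~\ref{main}}\label{primes}

Throughout this section $\chi_0\in\cX$ satisfies $\MC(\chi_0)$ and $r(\chi_0)>0$. We first choose the lattice. We write $(\ ,\ )$ for the pairing between $\cT$ and $\cT^*$.

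\begin{lemma}\label{lattice}
We can choose $\cT$, and cocycles $c$ and $c'$ with classes in $H^1_f(\bbq,\cT)$ and $H^1_f(\bbq,\cT^*)$, so that the following holds. There are $\sigma,\sigma'$ in the kernel $H_0$ of the Galois action on $\cT/\pi\cT$ with
\[(c(\sigma),c'(\sigma'))\not\equiv0\pmod\pi.\]
\end{lemma}
\begin{proof}
Take non-zero Selmer classes for $V(\chi_0)$ and $V(\chi_0^{-1})$. Since $g-1$ is invertible, they are represented by cocycles with $c(g)=0$ and $c'(g)=0$. Let $\cT$ be the $\cO$-span of the values of $c$. It is Galois-stable, and it is a lattice because $V$ is irreducible. Scale $c$ so that $\cT\supseteq T_pE\otimes\cO(\chi_0)$. Then scale $c'$ so that its values lie in $\cT^*$ but not all in $\pi\cT^*$.

Let $\Gamma\subseteq\mathrm{GL}_2(\bbf_p)$ be the image of $G_\bbq$ on $\cT/\pi\cT$. Its determinant is the mod $p$ cyclotomic character $\omega$. We claim that $H^1(\Gamma,W)=0$ for each composition factor $W$ of $E[p]$. This is clear if $p\nmid\lvert\Gamma\rvert$ or $-1\in\Gamma$. Otherwise $\Gamma$ does not contain $\mathrm{SL}_2(\bbf_p)$. So it is upper triangular, with diagonal characters $\psi_1,\psi_2$ and a unipotent subgroup $U$ of order $p$. Then $H^1(\Gamma,\psi_i)=\mathrm{Hom}_\Gamma(U,\psi_i)$ vanishes unless $\psi_1\psi_2^{-1}=\psi_i$, that is, unless $\psi_2=1$ or $\psi_2^3=\omega$. In the second case cubing is bijective on $\bbf_p^\times$, because $\omega$ is surjective. Both cases therefore give $\psi_2(g)=1$, which is false. This proves the claim.

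It follows that a cocycle with values in a quotient of $\cT/\pi\cT$ or $\cT^*/\pi\cT^*$ is identically zero if it vanishes on $H_0$ and at $g$. Hence $c$ maps $H_0$ onto $\cT/\pi\cT$, and $c'$ is non-zero on $H_0$ modulo $\pi$.
\end{proof}

We use this lattice in the definition of models, and we also regard $c$ and $c'$ as vectors in $\ker M_0$ and $\ker M_0^*$. Choose $e\geq0$ so that all non-zero elementary divisors of $M_0$ divide $\pi^e$. Since $p$ is odd, we can choose $K\geq\max(1,e,K_0)$ of suitable parity with
\begin{equation}\label{parity}
(c(\sigma),c'(\sigma'))-(-1)^K(c(\sigma'),c'(\sigma))\not\equiv0\pmod\pi.
\end{equation}
Put $m=K+e+2$. The \emph{coefficient vector} $F\in R^D$ of a model lists the entries of $M$ and $M^*$ and the coefficients of $1,X,\dots,X^K$ in the entries of $B$ and $z$. Its length $D$ does not depend on the family. Let $F_0$ be the coefficient vector of the fixed model.

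For $n\geq0$, put
\[R_n=\cO[t_1,\dots,t_n]/(t_1^2-\pi t_1,\dots,t_n^2-\pi t_n).\]
The monomials $t_J=\prod_{j\in J}t_j$ form an $\cO$-basis. Given $\xi_1,\dots,\xi_n\in\cX$, put
\[\kappa_n=\prod_{i=1}^n\Big(1+\frac{\xi_i-1}{\pi}\,t_i\Big).\]
Setting $t_j=\pi$ for $j\in J$ and $t_j=0$ otherwise sends $\kappa_n$ to $\prod_{j\in J}\xi_j$. These specializations are jointly injective, so $\kappa_n$ is a character.

\begin{lemma}\label{cube}
For every $n$ there are non-trivial $\xi_1,\dots,\xi_n\in\cX$ and a family $(R_n,\Sigma,\kappa_n)$ such that:
\begin{enumerate}[\normalfont (i)]
\item $\chi_0,\xi_1,\dots,\xi_n$ have pairwise coprime conductors;
\item the fixed model lifts to a model over $R_n$ whose coefficient vector satisfies $F\equiv F_0\pmod{\pi^m}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\Sigma'$ be a large set of new auxiliary primes. Give $R_n[\Delta_{\Sigma'}]$ the product of $\kappa_n$ and the tautological character. By Lemma~\ref{lift}, the model lifts to this ring, with coefficient vector $F'$ and $F'(1)=F$. Lemma~\ref{zerosum} for $Q=(R_n/\pi^{m+1})^D$ gives a non-empty product $\xi_{n+1}$ of distinct $\chi_\ell$, $\ell\in\Sigma'$, with $F'(\xi_{n+1})\equiv F\pmod{\pi^{m+1}}$. Specialize to $R_{n+1}$ by $\gamma\mapsto1+t_{n+1}(\xi_{n+1}(\gamma)-1)/\pi$. The coefficient vector becomes
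\[F+t_{n+1}\frac{F'(\xi_{n+1})-F}{\pi}\equiv F_0\pmod{\pi^m}.\qedhere\]
\end{proof}

Keep this family and model, and put $\bar R_n=R_n/\pi=\bbf_p[t_1,\dots,t_n]/(t_i^2)$. Since $M\equiv M_0$ and $M^*\equiv M_0^*$ modulo $\pi$, the vectors $c$ and $c'$ define classes in $\Sel(\bar R_n)$ and $\Sel^*(\bar R_n)$. Represent them by cocycles $\bc$ and $\bc'$ on $G_\Sigma$, with $\bc(g)=0$.

The class $\bc\cup\bc'\in H^2(G_\Sigma,\bar R_n(1))$ is locally trivial. At $S$ this is the orthogonality of the groups $H^1_f$, and at $\Sigma$ the local $H^1$ vanishes. The group $H^2(G_\Sigma,\mu_p)$ injects into the sum of its localizations at $S\cup\Sigma$. So there is a cochain $w$ on $G_\Sigma$ with
\[dw=\bc\cup\bc',\qquad w=\sum_Jw_Jt_J,\qquad w_J:G_\Sigma\to\mu_p.\]
We write $\mu_p$ additively.

\begin{lemma}\label{lastprimes}
There are distinct auxiliary primes $\ell_J\notin\Sigma$, indexed by the $K$-element subsets $J\subseteq\{1,\dots,n\}$, and decomposition groups $G_{\bbq_{\ell_J}}$, such that:
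\begin{enumerate}[\normalfont (i)]
\item $\chi_{\ell_J}$ is trivial on $G_{\bbq_v}$ for all $v\in S\cup\Sigma$;
\item $\bc$ vanishes on $G_{\bbq_{\ell_J}}$;
\item for $\lvert J'\rvert=K$, the restriction of $w_{J'}$ to $G_{\bbq_{\ell_J}}$ is an unramified homomorphism, and it is non-zero exactly when $J'=J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H\subseteq H_0$ be the common kernel of the $\xi_i$. It fixes $\mu_p$, and $\bc$ and $\bc'$ restrict to Galois-equivariant homomorphisms on $H$. For $x,y\in H$ we have $w(xy)=w(x)+w(y)-(\bc(x),\bc'(y))$. Therefore $[x,y]=xyx^{-1}y^{-1}$ satisfies
\begin{equation}\label{comm}
\bc([x,y])=0,\qquad w([x,y])=(\bc(y),\bc'(x))-(\bc(x),\bc'(y)).
\end{equation}

Choose $\gamma_i$ in an inertia group at a prime where $\xi_i$ ramifies, with $\xi_i(\gamma_i)=\zeta_p$. It acts trivially on $\cT$ and $\cT^*$, the other $\xi_j$ are trivial on it, and $c$ and $c'$ vanish on it. After multiplying $\sigma$ and $\sigma'$ by powers of the $\gamma_i$, we may assume that they lie in $H$; this preserves \eqref{parity}.

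The element $\gamma_i$ acts as $1+t_i$ on the values of $\bc$ and as $1-t_i$ on those of $\bc'$. So the map $x\mapsto[\gamma_i,x]$ on $H$ multiplies $\bc(x)$ by $t_i$ and $\bc'(x)$ by $-t_i$. Let $\sigma_J$ be the result of applying these maps to $\sigma$ for all $i\in J$. By \eqref{comm},
\[w([\sigma',\sigma_J])=t_J\Big((\bc(\sigma),\bc'(\sigma'))-(-1)^K(\bc(\sigma'),\bc'(\sigma))\Big).\]
The bracket has non-zero constant term, by \eqref{parity}. Thus, for $\lvert J'\rvert=K$, we have $w_{J'}([\sigma',\sigma_J])\neq0$ exactly when $J'=J$.

The elements that fix $\mu_p$ and on which $\bc$ vanishes form a closed subgroup, and $w$ is a homomorphism on it. It contains $g$, whose order is prime to $p$, so $w(g)=0$. Put $g_J=g[\sigma',\sigma_J]$. Then $\bc(g_J)=0$ and $w(g_J)=w([\sigma',\sigma_J])$. Moreover $g_J$ acts on $\cT/\pi\cT$ as $g$ does, and it fixes every abelian $p$-extension of $\bbq(\mu_p)$.

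Take a finite quotient of $G_\Sigma$ through which $\bc$, $w$ and the actions on their coefficient modules factor, and whose field contains $\mu_p$ and $v^{1/p}$ for all $v\in S\cup\Sigma$. By Chebotarev's theorem there are infinitely many primes with Frobenius element $g_J$ in this quotient. They are auxiliary and satisfy (i)--(iii).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We first find a non-vanishing twist of order dividing $p$, and then adjust the order.

\subsection{When the order divides $p$}

\begin{proposition}\label{descent}
Suppose that $\chi_0\in\cX$ satisfies $\MC(\chi_0)$ and $r(\chi_0)>0$. Then some $\chi\in\cX$ satisfies $\MC(\chi)$ and $r(\chi)<r(\chi_0)$.
\end{proposition}
\begin{proof}
We use the notation of Section~\ref{primes}. Let $Q$ be the $D$-th power of the quotient of $R_n/\pi^{m+1}$ by the span of the $t_J$ with $\lvert J\rvert\geq K$. Its length is $(m+1)D\sum_{j<K}\binom nj$, which is $O(n^{K-1})$. So we can fix $n$ large enough that Lemma~\ref{zerosum} applies to $Q$ and any $\binom nK$ characters. For this $n$, take the model of Lemma~\ref{cube} and the set $\Sigma'=\{\ell_J\}$ of Lemma~\ref{lastprimes}.

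Lift the model to $R_n[\Delta_{\Sigma'}]$, with coefficient vector $F'$. By Lemma~\ref{zerosum} there is a non-empty collection $I$ of $K$-element sets such that $\lambda=\prod_{J\in I}\chi_{\ell_J}$ satisfies $F'(\lambda)=F$ in $Q$. Fix one $J\in I$, and put
\[R=\cO[t,t_j\ (j\in J)]/(t^2-\pi t,\ t_j^2-\pi t_j),\qquad\tau=t\,t_J.\]
Then $\tau R=\tau\cO$ and $\tau^2=\pi^{K+1}\tau$. Specialize the model to $R$ by
\[t_j\mapsto0\quad(j\notin J),\qquad\gamma\mapsto1+t\,\frac{\lambda(\gamma)-1}{\pi}\quad(\gamma\in\Delta_{\Sigma'}).\]
Its coefficient vector is the image of $F+t(F'(\lambda)-F)/\pi$. Every proper subset of $J$ has fewer than $K$ elements. Hence this vector is congruent to $F_0+\tau F_1$ modulo $\pi^m$, for some $F_1\in\cO^D$. In particular,
\begin{equation}\label{shape}
M\equiv M_0+\tau M_1,\qquad M^*\equiv M_0^*+\tau M_1^*\pmod{\pi^m},
\end{equation}
with $M_1$ and $M_1^*$ defined over $\cO$.

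Now set all the variables of $R$ equal to $\pi$. This gives a model for
\[\chi=\chi_0\lambda\prod_{j\in J}\xi_j\]
whose coefficient vector is congruent to $F_0$ modulo $\pi^{K+1}$. By Lemma~\ref{open}(c), $\MC(\chi)$ holds. The matrix computing $r(\chi)$ is
\[M_\chi=M_0+\pi^{K+1}M_2,\qquad M_2\equiv M_1\pmod{\pi^{e+1}}.\]
After a change of bases, write
\[M_0=\begin{pmatrix}P&0\\0&0\end{pmatrix},\qquad M_2=\begin{pmatrix}P_{11}&P_{12}\\P_{21}&P_{22}\end{pmatrix},\]
where $P$ is square and $\pi^eP^{-1}$ is integral. Since $K\geq e$, the matrix $P'=P+\pi^{K+1}P_{11}$ is invertible over $\Phi$, and $\pi^eP'^{-1}$ is integral. Hence $r(\chi)\leq r(\chi_0)$.

Suppose that equality holds. Then $P_{22}=\pi^{K+1}P_{21}P'^{-1}P_{12}$, which is divisible by $\pi$. As $c\in\ker M_0$, there is an integral vector $\delta$ with $\pi^eM_1c+M_0\delta\equiv0\pmod{\pi^{e+1}}$. By \eqref{shape},
\begin{equation}\label{lifts}
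M(\pi^ec+\tau\delta)\equiv0\pmod{\pi^{e+1}}.
\end{equation}

Put $A=R/\pi^{e+1}$ and $\bar R=R/\pi$. Reduction modulo $\pi$ gives a morphism $f:\cE\to\cE'$ between the sequences
\[\cE:\ 0\to\tau A\to A\to A/\tau A\to0,\qquad\cE':\ 0\to t\bar R\to\bar R\to\bar R/t\bar R\to0.\]
By \eqref{shape}, the vector $c$ defines a class in $\Sel(A/\tau A)$. By \eqref{lifts}, $\pi^ec$ lifts to $\Sel(A)$.

Define $\varphi\in(\tau A)^\vee$ by $\varphi(\tau)=\pi^{-e-1}$. Let $\varphi'\in(t\bar R)^\vee$ send $\tau$ to $\pi^{-1}$ and the other monomials to $0$. Then $f^\vee\varphi'=\pi^e\varphi$. Both $\tau A$ and $t\bar R$ are killed by $\tau$ and by $\pi^m$. So \eqref{shape} shows that $c'\varphi\in\Sel^*((\tau A)^\vee)$ and $c'\varphi'\in\Sel^*((t\bar R)^\vee)$. Lemma~\ref{pairing} now gives
\begin{equation}\label{zero}
\langle fc,c'\varphi'\rangle_{\cE'}=\langle c,\pi^ec'\varphi\rangle_\cE=\langle\pi^ec,c'\varphi\rangle_\cE=0.
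\end{equation}

On the other hand, we can compute the left side from \eqref{CT}. By functoriality, $fc$ is represented by the image of $\bc$, and $c'\varphi'$ is represented by $\bc'\varphi'$. Write $\lambda=\zeta_p^\alpha$, with $\alpha$ an $\bbf_p$-valued homomorphism. The Galois action on $\bar R$ is through $\kappa_n(1+t\alpha)$. Let $\tilde x$ be the lift of $\bc$ that does not involve $t$. Identifying $(\pi^{-1}\cO/\cO)(1)$ with $\mu_p$, we obtain
\[d\tilde x=t\,\alpha\cup\bc,\qquad d\tilde x\cup\bc'\varphi'=\alpha\cup dw_J.\]
So we may take $\epsilon=-\alpha\cup w_J$.

At $v\in S\cup\Sigma$ the homomorphism $\alpha$ vanishes, by Lemma~\ref{lastprimes}(i). At $v\in\Sigma'$ the cocycle $\bc$ vanishes, by Lemma~\ref{lastprimes}(ii). In both cases we may take $x_v$ to be the restriction of $\tilde x$. By Lemma~\ref{lastprimes}(iii),
\[\langle fc,c'\varphi'\rangle_{\cE'}=\sum_{v\in\Sigma'}\inv_v(\alpha\cup w_J)=\inv_{\ell_J}(\alpha\cup w_J).\]
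The character $\alpha$ is ramified at $\ell_J$ because $J\in I$, and $w_J$ is a non-zero unramified class in $H^1(\bbq_{\ell_J},\mu_p)$. By local class field theory the invariant is non-zero. This contradicts \eqref{zero}, so $r(\chi)<r(\chi_0)$.
\end{proof}

By (B) we may start from $\chi_0=1$. After at most $r(1)$ applications of Proposition~\ref{descent}, we reach $\eta\in\cX$ with $\MC(\eta)$ and $r(\eta)=0$. By Lemma~\ref{open}(b), $L(E,\eta,1)\neq0$.

\subsection{When the order is $d$}\label{general}

\begin{lemma}\label{spread}
Let $\eta$ be a primitive Dirichlet character of conductor $b_0$ prime to $N$, with $L(E,\eta,1)\neq0$. Let $q^k>1$ be a prime power, and fix an embedding $\overline\bbq\subset\overline\bbq_q$. Suppose that $\mathcal P$ is an infinite set of primes $\ell\nmid Nb_0$ such that $\ell\equiv1\pmod{2q^k}$ and $a_\ell-\eta(\ell)-\eta(\ell)^{-1}$ is a $q$-adic unit. Then $L(E,\eta\xi,1)\neq0$ for some character $\xi$ of exact order $q^k$ ramified only in $\mathcal P$.
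\end{lemma}
\begin{proof}
Let $[\,\cdot\,]$ be the modular symbol of $E$ of sign $\eta(-1)$, scaled to take integer values. Put $\theta_b=\sum_{a\in(\bbz/b\bbz)^\times}[a/b]\sigma_a$. We use two facts from \cite[\S1]{MT87}. For $\ell\nmid Nb$, the element $\theta_{b\ell}$ projects to $(a_\ell-\sigma_\ell-\sigma_\ell^{-1})\theta_b$. For a primitive character $\psi$ modulo $b$ of sign $\eta(-1)$, the value $\theta_b(\psi)$ is non-zero exactly when $L(E,\psi,1)\neq0$.

Take distinct $\ell_1,\dots,\ell_n\in\mathcal P$ and characters $\xi_i$ of order $q^k$ modulo $\ell_i$. These characters are even. Put $b=b_0\ell_1\cdots\ell_n$. The number $\theta_b(\eta)$ is non-zero, and its $q$-adic valuation does not depend on $n$. Apply Lemma~\ref{zerosum} to the $\eta$-twist of $\theta_b$, modulo a fixed power of the uniformizer that does not divide $\theta_b(\eta)$. For large $n$ we obtain a non-empty product $\xi$ of distinct $\xi_i$ with $\theta_b(\eta\xi)\neq0$. It has order $q^k$, and the two facts above give $L(E,\eta\xi,1)\neq0$.
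\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Start with the character $\eta\in\cX$ found above, and let $p^k\,\|\,d$. There are infinitely many primes with Frobenius element $g$ in $\bbq(E[p],\mu_{p^k})$. Since $\eta\equiv1\pmod\pi$, they satisfy the conditions of Lemma~\ref{spread} for $q=p$. So we may assume that $\eta$ has exact order $p^k$ and is unramified at $S$.

Now treat the other prime powers $q^k\,\|\,d$ in turn. The field cut out by the current $\eta$ is unramified at $S$, so it is linearly disjoint from $\bbq(E[q],\mu_{2q^k})$. Hence infinitely many primes $\ell\notin S$ split completely in the latter field and have $\eta(\ell)$ of order $p$. For these primes,
\[a_\ell-\eta(\ell)-\eta(\ell)^{-1}\equiv(1-\eta(\ell))(1-\eta(\ell)^{-1})\pmod q,\]
which is a $q$-adic unit. Lemma~\ref{spread} therefore multiplies the order of $\eta$ by $q^k$ and keeps the $L$-value non-zero.

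We end with a character $\chi$ of exact order $d$, unramified at $S$, with $L(E,\chi,1)\neq0$. Since $S$ can be enlarged at will, there are infinitely many such characters.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that (A) fails. Then $G_{\bbq(\mu_p)}$ acts unipotently on $E[p]$, and so acts trivially on its semisimplification. The latter is then a sum of two powers of $\omega$. Since $E$ is semistable at $p$, one of the two characters is unramified at $p$ \cite{Se72}, and hence trivial. This gives a rational point of order $p$ on a curve isogenous to $E$, contrary to our assumption. So (A) holds.

Hypothesis (B) follows from Lemma~\ref{known}. We use parts (a) and (b) in case (i), part (c) in case (iii), and part (e) in case (iv). In case (ii) we use (b), (c) and (d). Here, if $E[p]$ is irreducible, it is ramified at some prime dividing $N$ by level lowering \cite{Ri90}, since there are no cusp forms of weight $2$ and level $1$.
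\end{proof}

\end{document}
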